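\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\let\mathcal\mathscr
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shh}{\mathcal{H}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shr}{\mathcal{R}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\tD}[2]{{}^{#1}\mathsf{D}^{#2}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\rhol}{\mathrm{rhol}}
\newcommand{\cc}{{\C\textup{-c}}}
\newcommand{\DYS}{\shd_{Y/S}}
\newcommand{\pOS}{p_Y^{-1}\sho_S}
\newcommand{\rh}{R\shh\!om}
\newcommand{\ext}{\mathcal{E}\!xt}
\newcommand{\pDR}{{}^{\mathrm{p}}\mathrm{DR}}
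\newcommand{\pSol}{{}^{\mathrm{p}}\mathrm{Sol}}
\newcommand{\RH}{\mathrm{RH}^S}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[$t$-exactness without holonomicity]{$t$-structures for coherent relative $\shd$-modules and $t$-exactness of the de Rham functor without holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorot and Monteiro Fernandes proved that the de Rham functor is $t$-exact on relative holonomic $\shd$-modules over a product of complex manifolds. We show that holonomicity is not needed. We extend the middle-perverse $t$-structure and its dual to non-constructible complexes and prove that, for any smooth morphism of complex spaces, the de Rham functor is $t$-exact on all coherent relative $\shd$-modules. This holds for the standard $t$-structure, for its dual and for every perversity between them, and the functor detects each of these $t$-structures. Coherence cannot be dropped.
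\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}
Let $p_Y:Y\to S$ be a smooth morphism of complex spaces, so that locally $Y=X\times S$ for a complex manifold $X$. We write $n$ for the relative dimension and $\ell<\infty$ for the dimension of $S$, which may be singular or non-reduced. We denote by $\DYS$ the ring of relative differential operators, and by $\pDR(\shm)$ the relative de Rham complex of a $\DYS$-module $\shm$, placed in degrees $-n,\dots,0$.

When $S$ is a point, Kashiwara \cite{Ka1} proved that the de Rham complex of a holonomic module is constructible and perverse. For a product $X\times S$ of manifolds, Monteiro Fernandes and Sabbah \cite{MFS1,MFS2} studied relative holonomic modules, defined by the condition $\Char\shm\subseteq\Lambda\times S$ with $\Lambda\subseteq T^*X$ Lagrangian. They introduced the category $\rD^\rb_\cc(\pOS)$ of $S$-$\C$-constructible complexes and its perverse $t$-structure $p$. The main theorem of Fiorot and Monteiro Fernandes \cite[Theorem 4.1]{FMF} states that, on relative holonomic complexes, $\pDR$ is $t$-exact for the standard $t$-structure $P$ and for $p$, as well as for their duals $\Pi$ and $\pi$. The regular Riemann-Hilbert correspondence has since been established in the same setting \cite{FMFS1,FMFS2}. There are also $t$-exactness theorems with a formal parameter \cite{DGS} and for the enhanced de Rham functor \cite{DK}. All these results concern holonomic modules and rely on constructibility.

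The goal of this paper is to prove the $t$-exactness of $\pDR$ on the whole category $\rD^\rb_\coh(\DYS)$, with no assumption on the characteristic variety, on the smooth morphism $p_Y$ or on $S$. To our knowledge the statement for $P$ is new even when $S$ is a point.

The de Rham complexes which occur are far from constructible: $\pDR(\DYS)$ is a line bundle. We therefore extend $p$ and $\pi$ to all of $\rD^\rb(\pOS)$ by setting
\begin{align*}
F\in\tD{p}{\leq0}&\iff H^k_c(Z;F)=0\ \text{ for all $Z$ and all $k>\dim Z$},\\
F\in\tD{\pi}{\geq0}&\iff \shh^k_Z(F)=0\ \text{ for all $Z$ and all $k<\ell-\dim Z$},
\end{align*}
where $Z$ runs over the locally closed complex submanifolds of $Y$. The other halves are the orthogonal classes. These $t$-structures are local, and on constructible complexes they induce those of \cite{FMF} (Propositions \ref{P:exist} and \ref{P:cc}). When $S$ is a point they are the two extreme local extensions of the middle perversity (Remark \ref{R:extreme}).

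In Theorem \ref{T:1} we prove that $\pDR$ is $t$-exact with respect to $P$ and $p$, and with respect to $\Pi$ and $\pi$. We also characterize each of the four halves of $P$ and $\Pi$ by an explicit vanishing condition on the de Rham complex. In Theorem \ref{T:2} we obtain $t$-exactness for all the intermediate $t$-structures defined by a perversity function of the codimension of the characteristic variety. Examples \ref{E:1} and \ref{E:2} show that coherence is needed.

The two cases of Theorem \ref{T:1} are of a different nature. The $t$-structure $\pi$ is an analytic instance of a construction of Gabber \cite{Ga} and Kashiwara \cite{Ka4}, and exactness for $\Pi$ and $\pi$ comes from the classical generic solvability of analytic systems (cf.\ \cite{Ka0,Mal}). In the holonomic case one passes from there to $P$ and $p$ by duality, but biduality fails for non-constructible sheaves. We replace it with two facts. The first is a generic vanishing theorem for de Rham cohomology with compact supports (Proposition \ref{P:generic}). The second is a criterion for belonging to $\tD{p}{\geq0}$, which we prove by resolving a complex by successive biduals (Theorem \ref{T:cosupp}).

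\section{Generated $t$-structures and perversities}
For a $t$-structure $t$ we call $\tD{t}{\leq0}$ its \emph{aisle}. We shall use the following elementary facts (cf.\ \cite[\S1.3]{BBD} and \cite[Lemma 2.8]{FMF}). The right adjoint of a right $t$-exact functor is left $t$-exact. If the $t$-structure of the source is bounded, a triangulated functor is $t$-exact as soon as it sends the heart into the heart. A $t$-exact functor $T$ commutes with truncations. If moreover $T(C)=0$ implies $C=0$, then $T$ \emph{detects} the $t$-structure: $C$ belongs to $\rD^{\leq0}$ (resp.\ $\rD^{\geq0}$) if and only if $T(C)$ does.

Let $\shr$ be a sheaf of $\C$-algebras on a topological space. In the next lemma we regard the unbounded derived category $\rD(\shr)$ as a presentable stable $\infty$-category; colimits are homotopy colimits.

\begin{lemma}\label{L:gen}
\begin{enumerate}
\item The closure of a set of objects of $\rD(\shr)$ under colimits and extensions is an aisle, said to be \emph{generated} by this set.
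\item Given a set of exact functors $T_a:\rD(\shr)\to\rD(\C)$ preserving colimits, the class $\{F\mid T_aF\in\rD^{\leq0}(\C)\text{ for all }a\}$ is an aisle generated by a set.
\item The intersection of two aisles generated by sets is an aisle generated by a set.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Proposition 1.4.4.11]{HA}, a presentable full subcategory closed under colimits and extensions is an aisle, and the closure in (1) is presentable. The classes in (2) and (3) are closed under colimits and extensions. They are fibre products of presentable $\infty$-categories along functors preserving colimits, hence they are presentable \cite[Proposition 5.5.3.13]{HTT}. In particular they are generated by sets.
\end{proof}

\begin{definition}\label{D:perv}
A \emph{perversity} is a function $\varphi:\{0,\dots,2n+\ell\}\to\Z$ such that both $\varphi$ and $\varphi^*(i):=i-n-\varphi(i)$ are non-decreasing. Given $\varphi$ and an ordered pair $(t,t')$ of $t$-structures on a triangulated category, we set
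\[
\sha_i=\tD{t}{\leq\varphi(i)}\cap\tD{t'}{\leq-\varphi^*(i)},\qquad
\shb_i=\tD{t}{\geq\varphi(i)}\cap\tD{t'}{\geq-\varphi^*(i)}.
\]
\end{definition}

The idea of building perverse $t$-structures from a standard $t$-structure and its dual is due to Bondal \cite{Bo}.

\begin{lemma}\label{L:orth}
For all $i,j$ we have $\Hom(\sha_i,\shb_j[-1])=0$.
\end{lemma}
\begin{proof}
If $i\leq j$, use $t$ and $\varphi(i)\leq\varphi(j)$. If $i\geq j$, use $t'$ and $-\varphi^*(i)\leq-\varphi^*(j)$.
\end{proof}

\section{$t$-structures on $\rD^\rb_\coh(\DYS)$}\label{S:D}
Complex spaces are assumed Hausdorff and second countable. Let $\Omega_{Y/S}$ be the sheaf of relative forms of degree $n$, so that $\pDR(\shm)\simeq\Omega_{Y/S}\otimes^L_{\DYS}\shm$. Let $K_S$ be the dualizing complex of $S$ (cf.\ \cite{RR}) shifted by $[-\ell]$. If $S$ is a manifold of dimension $\ell$, this is a line bundle and we replace it with $\sho_S$, as in \cite{FMF}; such a twist affects none of our statements. We set
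\[
\bD\shm=\rh_{\DYS}\bigl(\shm,\ \DYS\otimes_{\sho_Y}\Omega_{Y/S}^{\otimes-1}\otimes_{\pOS}p_Y^{-1}K_S\bigr)[n],\qquad \pSol=\pDR\circ\bD.
\]
For $S$ a manifold, $\pSol(\shm)\simeq\rh_{\DYS}(\shm,\sho_Y)[n]$. For $\shm\in\rD^\rb_\coh(\DYS)$ we put
\[
c(\shm)=2n+\ell-\dim\Char\shm,\qquad c(0)=+\infty.
\]

By a \emph{chart} we mean a local identification $Y=X\times S$, with $X$ open in $\C^n$, together with a closed embedding of (the shrunk) $S$ in an open subset $S'$ of $\C^{\ell'}$. The integer $\ell$ is kept fixed. We denote by $i:Y\hookrightarrow Y'=X\times S'$ the inclusion. The ring $\shd_{Y'/S'}$ is flat over $p_{Y'}^{-1}\sho_{S'}$, its quotient by the ideal of $S$ is $i_*\DYS$, and $K_S\simeq\rh_{\sho_{S'}}(\sho_S,\sho_{S'})[\ell'-\ell]$. Hence the trace $K_S\to\sho_{S'}[\ell'-\ell]$ induces a morphism
\begin{equation}\label{E:dual}
i_*\bD\shm\longrightarrow(\bD\, i_*\shm)[\ell'-\ell]
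\end{equation}
which is an isomorphism for $\shm=\DYS$. By local free resolutions, it is an isomorphism for every coherent $\shm$.

In a chart, we associate to a coherent $\DYS$-module $\shm$ the coherent module over the ring of \emph{absolute} differential operators
\[
\shm'=\shd_{Y'}\otimes_{\shd_{Y'/S'}}i_*\shm .
\]
The ring extension is faithfully flat and $\Char\shm'$ is the inverse image of $\Char\shm$ in $T^*Y'$ (cf.\ the proof of \cite[Lemma 2.9]{FMF}). Using \eqref{E:dual} we get, in $\rD^\rb(\C_{Y'})$,
\begin{equation}\label{E:abs}
\begin{aligned}
i_*\pDR(\shm)&\simeq\Omega_{Y'}\otimes^L_{\shd_{Y'}}\shm',\\
i_*\pSol(\shm)[\ell]&\simeq\rh_{\shd_{Y'}}(\shm',\sho_{Y'})[\dim Y'].
\end{aligned}
\end{equation}

\begin{lemma}\label{L:ext}
Let $\shm$ be a coherent $\DYS$-module. Then $\shh^k\bD\shm$ is coherent, it vanishes for $k<c(\shm)-n$, and $c(\shh^k\bD\shm)\geq\max(c(\shm),k+n)$. The functor $\bD$ is an involution of $\rD^\rb_\coh(\DYS)$ which preserves $c$.
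\end{lemma}
\begin{proof}
In a chart, $\Char\shm'$ has codimension at least $c(\shm)+\ell'-\ell$. The module $\ext^j_{\shd_{Y'}}(\shm',\shd_{Y'})$ vanishes for $j$ smaller than this codimension, and its characteristic variety is contained in $\Char\shm'$ and has codimension at least $j$ (cf.\ \cite[Theorem 2.19]{Ka2}). Taking $j=k+n+\ell'-\ell$, the first assertions follow from \eqref{E:dual} and faithful flatness. In particular $\bD$ has finite amplitude. Biduality can thus be checked on $\DYS$, where it follows from $\rh_{\sho_S}(K_S,K_S)\simeq\sho_S$. Finally $c(\bD\shm)\geq c(\shm)$ for every complex, and biduality gives equality.
\end{proof}

Let $P$ be the standard $t$-structure on $\rD^\rb_\coh(\DYS)$ and let $\Pi$ be its dual: $\tD{\Pi}{\leq0}_\coh=\bD(\tD{P}{\geq0}_\coh)$ and $\tD{\Pi}{\geq0}_\coh=\bD(\tD{P}{\leq0}_\coh)$. They differ for $n\geq1$ even if $S$ is a point, since $\bD\shd_Y$ lies in degree $-n$. As in \cite[Theorem 2.11]{FMF} we have
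\begin{equation}\label{E:Pi}
\tD{\Pi}{\leq0}_\coh=\{\shm\mid c(\shh^k\shm)\geq k+n\text{ for all }k\}.
\end{equation}
Indeed, the right hand side is stable under extensions and under $[1]$, and by Lemma \ref{L:ext} it contains the duals of coherent modules. Conversely, if $\shm$ belongs to it, the same lemma gives $\bD(\shh^k\shm[-k])\in\tD{P}{\geq0}_\coh$ for all $k$.

The following $t$-structures are the analogues of the perverse coherent $t$-structures of \cite{AB,Ka4}; see also \cite{YZ} for noncommutative algebras.

\begin{proposition}\label{P:phi}
Let $\varphi$ be a perversity and let $\sha_i,\shb_i$ be associated to $(P,\Pi)$. The closures under extensions $\tD{\varphi}{\leq0}_\coh$ of $\bigcup_i\sha_i$ and $\tD{\varphi}{\geq0}_\coh$ of $\bigcup_i\shb_i$ form a $t$-structure on $\rD^\rb_\coh(\DYS)$, and
\[
\tD{\varphi}{\leq0}_\coh=\{\shm\mid k\leq\varphi(c(\shh^k\shm))\text{ whenever }\shh^k\shm\neq0\},\qquad
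\tD{\varphi}{\geq0}_\coh=\bD(\tD{\varphi^*}{\leq0}_\coh).
\]
It equals $P$ for $\varphi=0$ and $\Pi$ for $\varphi^*=0$.
\end{proposition}
\begin{proof}
By \eqref{E:Pi}, $\shm$ belongs to $\tD{\Pi}{\leq-\varphi^*(i)}_\coh$ if and only if
\begin{equation}\label{E:ci}
c(\shh^k\shm)\geq i+k-\varphi(i)\quad\text{for all }k.
\end{equation}
In view of Lemma \ref{L:orth}, we have to write each $\shm$ as an extension of an object of $\tD{\varphi}{\geq0}_\coh[-1]$ by an object of $\tD{\varphi}{\leq0}_\coh$. We argue by descending induction on $i=c(\shm)$, the case $\shm=0$ being trivial.

By \eqref{E:Pi}, $\tD{\Pi}{\leq0}_\coh$ is stable under all the truncations of $P$. Dually, $\tD{P}{\geq0}_\coh$ is stable under all those of $\Pi$. None of these truncations decreases $c$. Set
\[
\shm_1={}^P\tau^{\leq\varphi(i)}\shm,\quad
\shm_2={}^\Pi\tau^{\leq-\varphi^*(i)}\,{}^P\tau^{>\varphi(i)}\shm,\quad
\shm_3={}^\Pi\tau^{>-\varphi^*(i)}\,{}^P\tau^{>\varphi(i)}\shm.
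\]
Then $\shm$ is an iterated extension of $\shm_1,\shm_2,\shm_3$, in this order, with $\shm_1\in\sha_i$ and $\shm_3\in\shb_i[-1]$. The complex $\shm_2$ lies in degrees $>\varphi(i)$ and satisfies \eqref{E:ci}, so $c(\shm_2)>i$. The inductive hypothesis and the octahedral axiom give the required triangle.

If $\shm\in\sha_i$, $\shh^k\shm\neq0$ and $c=c(\shh^k\shm)$, then $k\leq\varphi(i)+\min(0,c-i)\leq\varphi(c)$. This condition is stable under extensions since $\varphi$ is non-decreasing. Conversely $k\leq\varphi(c)$ implies $\shh^k\shm[-k]\in\sha_c$. This proves the first formula. The second holds because $\bD$ exchanges the class $\shb_i$ of $\varphi$ with the class $\sha_i$ of $\varphi^*$.
\end{proof}

\section{$t$-structures on $\rD^\rb(\pOS)$}
We first consider any complex space $Y$ of finite dimension $N$ and any sheaf of $\C$-algebras $\shr$ on $Y$. A \emph{submanifold} $i_Z:Z\hookrightarrow Y$ is a locally closed analytic subset, smooth for its reduced structure and of pure dimension $d_Z$. Every locally closed analytic subset has a finite filtration by closed analytic subsets whose successive differences are submanifolds. The functors $R\Gamma_c(Z;\cdot)$ have finite cohomological dimension and preserve colimits.

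\begin{definition}\label{D:pq}
We set
\begin{align*}
\tD{p}{\leq0}(\shr)&=\{F\in\rD(\shr)\mid R\Gamma_c(Z;F)\in\rD^{\leq d_Z}\text{ for every submanifold }Z\},\\
\tD{q}{\geq0}(\shr)&=\{G\in\rD(\shr)\mid i_Z^!G\in\rD^{\geq-d_Z}\text{ for every submanifold }Z\}.
\end{align*}
A bounded complex $F$ satisfies the \emph{support condition} if, locally on $Y$, each $\shh^{-k}F$ vanishes outside a closed analytic subset of dimension $\leq k$ (empty if $k<0$).
\end{definition}

The support condition is stable under extensions, direct summands and $[1]$.

\begin{lemma}\label{L:W}
Let $W\subseteq Y$ be a locally closed analytic subset of dimension $\leq d$.
\begin{enumerate}
\item If $F\in\tD{p}{\leq0}(\shr)$ and $H$ is a sheaf of vector spaces vanishing outside $W$, then $R\Gamma_c(Y;F\otimes_\C H)\in\rD^{\leq d}$.
\item If $G\in\tD{q}{\geq0}(\shr)$, then $R\Gamma_WG\in\rD^{\geq-d}$.
\item Let $F\in\rD(\shr)$. If $R\Gamma_c(V;F)\in\rD^{\leq d}$ for all open subsets $V$ of the members of an open covering of $W$, then the same holds for every open $V\subseteq W$.
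\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) the above filtration reduces us to a submanifold $W$. Then (2) is clear. For (1), the sheaf $H$ has a left resolution by direct sums of sheaves $\C_V$ with $V$ open in $W$, and $R\Gamma_c(Y;F\otimes\C_V)=R\Gamma_c(V;F)$. For (3), use the exact sequences
\[
H^k_c(V_1;F)\oplus H^k_c(V_2;F)\to H^k_c(V_1\cup V_2;F)\to H^{k+1}_c(V_1\cap V_2;F)
\]
and pass to increasing unions.
\end{proof}

\begin{proposition}\label{P:exist}
The classes of Definition \ref{D:pq} determine $t$-structures $p$ and $q$ on $\rD(\shr)$ with the following properties.
\begin{enumerate}
\item We have $\rD^{\leq-N}\subseteq\tD{q}{\leq0}\subseteq\tD{p}{\leq0}\subseteq\rD^{\leq0}$. In particular $p$ and $q$ restrict to $\rD^\rb(\shr)$.
\item If $i$ is a locally closed analytic embedding, then $i_!$ and $i^{-1}$ are right $t$-exact, and $i^!$ and $Ri_*$ are left $t$-exact, for both $t$-structures.
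\item Membership in either half of $p$ or $q$ can be checked locally, after a closed embedding, and after forgetting the action of $\shr$.
\item A bounded complex satisfying the support condition belongs to $\tD{q}{\leq0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The existence of $p$ follows from Lemma \ref{L:gen}(2). We define $q$ by the aisle generated by the objects $\shr_Z[d_Z]$. Since $\Hom(\shr_Z[k],G)=H^{-k}(Z;i_Z^!G)$ and open subsets of submanifolds are submanifolds, its other half is $\tD{q}{\geq0}(\shr)$.

(1) The first inclusion follows from Lemma \ref{L:W}(2) with $W=Y$, and the last by taking points for $Z$. The second holds because $H^k_c(Z\cap Z';\shr)=0$ for $k>2\dim(Z\cap Z')$, hence for $k>d_Z+d_{Z'}$. Thus the truncations $\tau^{\leq0}F$ and $\tau^{\geq1}F$ are respectively bounded above and below. So both are bounded if $F$ is.

(2) By Lemma \ref{L:W}(2) and adjunction,
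\begin{equation}\label{E:supp}
H[d]\in\tD{q}{\leq0}\quad\text{for every $\shr$-module $H$ vanishing outside $W$},
\end{equation}
whenever $W$ is locally closed analytic of dimension $\leq d$. Consider the functors $i_!$, $i^{-1}$, $\shr\otimes_\C(\cdot)$ and the forgetful functor. They preserve the aisle of $p$ by Lemma \ref{L:W}(1). They preserve that of $q$, since they commute with colimits and \eqref{E:supp} applies to the images of the generators. Their right adjoints are therefore left $t$-exact.

(3) By the above, restrictions to open subsets, direct images by closed embeddings and the forgetful functor are $t$-exact. Vanishing of an object can be checked in each of the three ways, hence so can the vanishing of its truncations.

(4) This follows from (3) and \eqref{E:supp}.
\end{proof}

Let $G^\vee=\rh_{\C_Y}(G,\omega_Y)$ be the Verdier dual of $G\in\rD^\rb(\C_Y)$. It is bounded and $R\Gamma(U;G^\vee)\simeq R\Gamma_c(U;G)^*$, where $*$ is the algebraic dual. The morphism $G\to G^{\vee\vee}$ is in general not an isomorphism. Nevertheless we have:

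\begin{theorem}\label{T:cosupp}
Let $G\in\rD^\rb(\C_Y)$. If $G^\vee$ satisfies the support condition, then $G\in\tD{p}{\geq0}(\C_Y)$.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the class of bounded complexes whose dual satisfies the support condition. A projective (resp.\ inductive) system is \emph{essentially zero} if each of its terms is the target (resp.\ source) of a zero transition map.

\subsubsection*{Step 1}
Let $y\in Y$ and let $U$ run over the open neighbourhoods of $y$. For any bounded $G$ we claim that
\begin{equation}\label{E:pro}
\shh^{-k}(G^\vee)_y=0\iff\{H^k_c(U;G)\}_U\text{ is essentially zero}.
\end{equation}
The stalk is $\varinjlim_UH^k_c(U;G)^*$, which gives the implication from right to left. Suppose that the system is not essentially zero. There is a basis of neighbourhoods $U_0\supseteq U_1\supseteq\cdots$ such that the images $V_r$ of $H^k_c(U_r;G)$ in $H^k_c(U_0;G)$ are all nonzero. Some linear form is nonzero on every $V_r$. This is clear if the sequence is stationary. Otherwise choose $v_r\in V_r\smallsetminus V_{r+1}$ for infinitely many $r$, and send these linearly independent vectors to $1$. Such a form has a nonzero germ at $y$, which proves \eqref{E:pro}.

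\subsubsection*{Step 2}
If $G\in\mathcal G$, then $G^{\vee\vee}$ and the cone $G_1$ of $G\to G^{\vee\vee}$ belong to $\mathcal G$.

Suppose that $\{H^k_c(U;G)\}_U$ is essentially zero at $y$. Then so is the dual system $\{H^{-k}(U;G^\vee)\}_U$, and hence so is $\{H^{-k}(K;G^\vee)\}_K$, where $K$ runs over the compact neighbourhoods of $y$. The dual of the latter is $\{H^k_K(Y;G^{\vee\vee})\}_K$. For $U\subseteq K\subseteq U'$ the map $H^k_c(U;\cdot)\to H^k_c(U';\cdot)$ factors through $H^k_K(Y;\cdot)$. Thus $\{H^k_c(U;G^{\vee\vee})\}_U$ is essentially zero, and \eqref{E:pro} shows that $G^{\vee\vee}\in\mathcal G$.

In the triangle $G_1^\vee\to G^{\vee\vee\vee}\to G^\vee\overset{+1}{\to}$ the second arrow has a section, namely the biduality morphism of $G^\vee$. So $G_1^\vee$ is a direct summand of $G^{\vee\vee\vee}$, and $G_1\in\mathcal G$.

\subsubsection*{Step 3}
If $G\in\mathcal G$, then $G^{\vee\vee}\in\tD{p}{\geq0}$ and $G\in\rD^{\geq-N}$.

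The question is local. Let $F\in\tD{p}{\leq0}$. Applying Lemma \ref{L:W}(1) to the cohomology sheaves of $G^\vee$, we get $R\Gamma_c(Y;F\otimes G^\vee)\in\rD^{\leq0}$. Hence
\[
\Hom(F[k],G^{\vee\vee})\simeq H^k_c(Y;F\otimes G^\vee)^*=0\quad\text{for }k>0.
\]
This proves the first assertion, and Proposition \ref{P:exist}(1) gives $G^{\vee\vee}\in\rD^{\geq-N}$. It remains to see that $\shh^kG\to\shh^kG^{\vee\vee}$ is injective. Given a nonzero germ of $\shh^kG$ at $y$, there is a morphism $G\to\C_{\{y\}}[-k]$ which does not kill it. This morphism factors through $G^{\vee\vee}$, because $\C_{\{y\}}$ is its own bidual.

\subsubsection*{Step 4}
Set $G_0=G$ and define $G_{r+1}$ by the distinguished triangle
\[
G_{r+1}[-1]\to G_r\to G_r^{\vee\vee}\overset{+1}{\to}.
\]
All the $G_r$ belong to $\mathcal G$ by Step 2. By Step 3, $G_r^{\vee\vee}\in\tD{p}{\geq0}$ for all $r$, and $G_N\in\rD^{\geq-N}\subseteq\tD{p}{\geq-N}$. Descending induction gives $G_r\in\tD{p}{\geq-r}$ for $0\leq r\leq N$. The case $r=0$ is the statement.
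\end{proof}

\begin{lemma}\label{L:O}
If $Y$ is a manifold, every object of $\rD^{\leq0}(\sho_Y)$ belongs to $\tD{p}{\leq0}$.
\end{lemma}
\begin{proof}
The class $\rD^{\leq0}(\sho_Y)$ is generated by the extensions by zero of the sheaves $\sho_U$, so it suffices to treat $\sho_Y$. By Lemma \ref{L:W}(3) we may assume that $Z$ is open in $\{w=0\}$ for coordinates $(z,w)$. Consider the restrictions to $Z$ of the sheaves of smooth $(0,k)$-forms in $z$ depending holomorphically on $w$. They are $C^\infty_Z$-modules, hence soft. By the Dolbeault lemma with holomorphic parameters, they form a resolution of $\sho_Y|_Z$ of length $d_Z$.
\end{proof}

We now return to $p_Y:Y\to S$ and take $\shr=\pOS$.

\begin{definition}\label{D:pi}
The $t$-structure $\pi$ is given by $\tD{\pi}{\leq0}=\tD{q}{\leq\ell}$. For a perversity $\varphi$, we let $\tD{\varphi}{\leq0}(\pOS)$ be the aisle generated by the classes $\sha_i$ associated to the pair $(p,\pi)$.
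\end{definition}

This last aisle exists by Lemma \ref{L:gen}. It lies between two shifts of the standard aisle, so the $t$-structure $\varphi$ restricts to $\rD^\rb(\pOS)$. By Proposition \ref{P:exist}(1) we have $\sha_0=\tD{p}{\leq0}$ if $\varphi=0$, and $\sha_{n+\ell}=\tD{\pi}{\leq0}$ if $\varphi^*=0$. In these two cases we thus recover $p$ and $\pi$.

The aisle of $p$ can be read on the fibres, as happens for the relative perversity of Hansen and Scholze \cite{HS}.

\begin{proposition}\label{P:fibre}
An object $F$ of $\rD(\pOS)$ belongs to $\tD{p}{\leq0}$ if and only if $R\Gamma_c(Z;F)\in\rD^{\leq d_Z}$ for every submanifold $Z$ contained in a fibre of $p_Y$.
\end{proposition}
\begin{proof}
Assume the condition on the fibres and let $Z$ be any submanifold. We argue by induction on $d_Z$. By Lemma \ref{L:W}(3) we may assume that $Z$ is connected and contained in a chart. The inductive hypothesis allows us to remove a proper closed analytic subset from $Z$, so we may assume that $Z\to S'$ has constant rank $r$. By Lemma \ref{L:W}(3) again, we may assume that it is a submersion $f$ onto a submanifold $T\subseteq S'$ of dimension $r$. By base change, $Rf_!(F|_Z)$ is a complex of $\sho_{S'}|_T$-modules in degrees $\leq d_Z-r$. Lemma \ref{L:O}, applied to its extension by zero, gives $R\Gamma_c(T;Rf_!(F|_Z))\in\rD^{\leq d_Z}$.
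\end{proof}

\begin{proposition}\label{P:cc}
Let $Y=X\times S$ be a product of manifolds. Then $p$ and $\pi$ induce on $\rD^\rb_\cc(\pOS)$ the $t$-structures $p$ and $\pi$ of \cite{FMF}.
\end{proposition}
\begin{proof}
It suffices to show that the inclusion into $\rD^\rb(\pOS)$ is $t$-exact. Let $F$ be constructible and let $(X_\alpha)$ be an adapted complex stratification, with connected strata of dimensions $d_\alpha$ and inclusions $i_\alpha:X_\alpha\times S\hookrightarrow Y$. Denote by $p_\alpha$ the projection $X_\alpha\times S\to S$. By \cite[\S2]{MFS1} we have, locally on $X_\alpha$,
\[
i_\alpha^{-1}F\simeq p_\alpha^{-1}E_\alpha[d_\alpha],\qquad i_\alpha^!F\simeq p_\alpha^{-1}E'_\alpha[d_\alpha],\qquad E_\alpha,E'_\alpha\in\rD^\rb_\coh(\sho_S).
\]
By \cite[Definition 3.2 and Theorem 3.10]{FMF}, the four halves are given by the following conditions, for all $\alpha$ and $k$:
\begin{align*}
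\tD{p}{\leq0}_\cc&:\ E_\alpha\in\rD^{\leq0},&
\tD{\pi}{\leq0}_\cc&:\ \operatorname{codim}\operatorname{Supp}\shh^kE_\alpha\geq k,\\
\tD{p}{\geq0}_\cc&:\ E'_\alpha\in\rD^{\geq0},&
\tD{\pi}{\geq0}_\cc&:\ \rh_{\sho_S}(E'_\alpha,\sho_S)\in\rD^{\leq0}.
\end{align*}

If $F\in\tD{p}{\leq0}_\cc$, its restriction to each fibre satisfies the support condition. So $F\in\tD{p}{\leq0}$ by Propositions \ref{P:exist} and \ref{P:fibre}. If $F\in\tD{\pi}{\leq0}_\cc$, then $\shh^kF$ vanishes outside a union of sets $\overline{X}_\alpha\times T_\alpha$, with $T_\alpha$ analytic of dimension $\leq\ell-k-d_\alpha$. So $F[\ell]$ satisfies the support condition and $F\in\tD{\pi}{\leq0}$.

For the other halves, group the strata by dimension. Then $F$ is an iterated extension of the $Ri_{\alpha*}i_\alpha^!F$. By Proposition \ref{P:exist}(2) and (3), it suffices to consider $p_\alpha^{-1}E'_\alpha[d_\alpha]\simeq p_\alpha^!E'_\alpha[-d_\alpha]$. If $E'_\alpha\in\rD^{\geq0}$, this complex belongs to $\tD{p}{\geq0}$ by adjunction, since $Rp_{\alpha!}$ sends $\tD{p}{\leq0}$ into $\rD^{\leq d_\alpha}$. In the case of $\pi$, the complex $E'_\alpha$ is locally a bounded complex of finite free modules in degrees $\geq0$, so we may assume $E'_\alpha=\sho_S$. Recall that on any manifold
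\begin{equation}\label{E:loc}
\shh^k_Z(\sho)=0\quad\text{for }k<\operatorname{codim}Z.
\end{equation}
The relative de Rham resolution then gives $p_\alpha^{-1}\sho_S[d_\alpha]\in\tD{q}{\geq\ell}$.
\end{proof}

\begin{remark}\label{R:extreme}
Let $S$ be a point. Suppose given $t$-structures $t$ on the categories $\rD^\rb(\C_U)$, for $U$ open in $Y$, which are compatible with restriction and induce the middle perversity on $\C$-constructible complexes. Then, on bounded complexes,
\[
\tD{q}{\leq0}\subseteq\tD{t}{\leq0}\subseteq\tD{p}{\leq0}.
\]
Indeed, if $Z$ is a closed submanifold of $U$, then $\C_Z[d_Z]$ lies in the heart of $t$. We have $\Hom(\C_Z[d_Z+k],G)\simeq H^{-d_Z-k}(Z;i_Z^!G)$ and $\Hom(F[k],\C_Z[d_Z])\simeq H^{d_Z+k}_c(Z;F)^*$. These groups must vanish for $k>0$, $G\in\tD{t}{\geq0}$ and $F\in\tD{t}{\leq0}$. Hence left $t$-exactness for $p$ implies left $t$-exactness for every such $t$.
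\end{remark}

\section{$t$-exactness of the $\pDR$ and the $\pSol$ functors}
\subsection{Generic vanishing with compact supports}
In this subsection $Y$ is a manifold of dimension $N$. Statement (1) below is the classical generic form of the Cartan-K\"ahler theorem (cf.\ \cite{Ka0}). We need its counterpart (2), and we prove both at once. The use of a division theorem for well chosen polyradii follows Malgrange \cite{Mal}.

\begin{proposition}\label{P:generic}
Let $\shm$ be a coherent $\shd_Y$-module. Locally on $Y$ there are closed analytic subsets $\Sigma_k$ of codimension $\geq k$, for $k\geq1$, such that for $y\notin\Sigma_k$:
\begin{enumerate}
\item $\ext^k_{\shd_Y}(\shm,\sho_Y)_y=0$;
\item the projective system $\{H^{N-k}_c(U;\Omega_Y\otimes^L_{\shd_Y}\shm)\}_{U\ni y}$ is essentially zero.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{L:div}
Consider finitely many morphisms $u$ of degree zero between graded free $\C[\xi_1,\dots,\xi_N]$-modules with finite homogeneous bases $(e_j)$. There is $\rho\in\mathbb R_{>0}^N$ such that each $u$ admits a $\C$-linear map $h$ of degree zero, with $uhu=u$, which is bounded for the norms $\|\sum a_{\alpha j}\xi^\alpha e_j\|=\sum|a_{\alpha j}|\rho^\alpha$.
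\end{lemma}
\begin{proof}
Order the monomials $\xi^\alpha e_j$ of the target of $u$ first by $j$ and then lexicographically by $\alpha$. Choose a finite homogeneous Gr\"obner basis $g_r=u(v_r)$ of the image, with $v_r$ homogeneous and with initial terms monic monomials $m_r$. Giving $\xi^\alpha e_j$ the weight $c_j\rho^\alpha$, with $c_j>0$, yields an equivalent norm. Take $\rho_1\gg\cdots\gg\rho_N\gg1$, for all the $u$ at once, and then let $c_j$ increase fast with $j$. We obtain $\|g_r-m_r\|\leq\frac12\|m_r\|$ for all $r$.

Call a monomial \emph{standard} if it is divisible by no $m_r$. If $m$ is standard, set $Tm=0$ and $\Theta m=m$. Otherwise choose an expression $m=\xi^\beta m_r$, and set $Tm=\xi^\beta v_r$ and $\Theta m=\xi^\beta g_r$. The linear maps $T$ and $\Theta$ have degree zero, $T$ is bounded and $\|\Theta-\id\|\leq\frac12$. So $\Theta$ is invertible in each degree and $h=T\Theta^{-1}$ is bounded. For any $f$, the element $f-uhf=(\Theta-uT)\Theta^{-1}f$ is a combination of standard monomials. If $f$ lies in the image of $u$, so does this element, and it is therefore zero.
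\end{proof}

\begin{proof}[Proof of Proposition \ref{P:generic}]
Near a closed polydisc $K$ centred at a given point, choose a good filtration of $\shm$ and a filtered free resolution $\shl_\bullet\to\shm$ of finite length such that $\gr\shl_\bullet$ resolves $\gr\shm$ (cf.\ \cite[\S11.2]{KS}). Thus $\shl_k$ has a basis of $b_k$ elements $e_j$, with weights $w_j$ which we may assume to be $\geq0$. The differential is $e_j\mapsto\sum_lP_{jl}e_l$, where $P_{jl}$ has order $\leq w_j-w_l$.

\subsubsection*{Step 1}
We construct $\Sigma_k$ so that $H_k(\C_y\otimes_{\sho_Y}\gr\shl_\bullet)=0$ for $y\notin\Sigma_k$, where $\C_y$ is the residue field at $y$.

The ring $A=\Gamma(K;\sho_Y)$ is Noetherian by \cite{Fr}. Its maximal ideals are the points $y\in K$, and its local rings there have the same completions as the $\sho_{Y,y}$. So $A$ is regular. By Cartan's Theorem B, $C_\bullet=\Gamma(K;\gr\shl_\bullet)$ is a complex of finite graded free $A[\xi]$-modules, exact in positive homological degrees. Let $Q_k$ be the cokernel of $C_k\to C_{k-1}$. The homology group in question is $\Tor_1^A(Q_k,\C_y)$.

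The set of primes of $A[\xi]$ at which $Q_k$ is $A$-flat is open \cite[Theorem 24.3]{Mat}. For a prime $\mathfrak p$ of $A$, a graded $A_{\mathfrak p}[\xi]$-module vanishes if its localization at $\mathfrak p+(\xi)$ does. Applying this to $\Tor$ modules, $(Q_k)_{\mathfrak p}$ is $A_{\mathfrak p}$-flat if and only if $Q_k$ is $A$-flat at $\mathfrak p+(\xi)$. Hence the primes $\mathfrak p$ for which this fails form a closed set $V(I_k)$. Now $Q_k$ is a $(k-1)$-th syzygy of $Q_1$ over $A$, so $(Q_k)_{\mathfrak p}$ is flat when $\dim A_{\mathfrak p}\leq k-1$. Thus $I_k$ has height $\geq k$. We take for $\Sigma_k$ its zero set in the interior of $K$.

\subsubsection*{Step 2}
Fix $y\notin\Sigma_k$ and coordinates $x$ centred at $y$. The complex $E_\bullet=\C_y\otimes_{\sho_Y}\shl_\bullet$ has the basis $\xi^\alpha e_j$ over $\C$, where $\xi^\alpha$ is the functional $f\mapsto\partial^\alpha f(0)$. Operators act on the right by
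\[
\xi^\alpha\cdot x^\beta\partial^\gamma=\frac{\alpha!}{(\alpha-\beta)!}\,\xi^{\alpha-\beta+\gamma}\quad\text{if }\beta\leq\alpha,
\]
and by zero otherwise. We give $\xi^\alpha e_j$ the degree $\nu=|\alpha|+w_j$. For a term $x^\beta\partial^\gamma$ of the expansion of $P_{jl}$, set $\tau=w_j-w_l-|\gamma|\geq0$. This term lowers the degree by $|\beta|+\tau$. Write the differential of $E_\bullet$ as $\delta=\delta_0+\delta_1$, where $\delta_0$ collects the terms with $|\beta|+\tau=0$. Then $(E_\bullet,\delta_0)=\C_y\otimes\gr\shl_\bullet$ is exact at $E_k$.

Apply Lemma \ref{L:div} to $\delta_0:E_k\to E_{k-1}$ and $\delta_0:E_{k+1}\to E_k$, obtaining $\rho$ and maps $h$ and $h'$. The image of $\id-h\delta_0$ lies in $\ker\delta_0=\delta_0E_{k+1}$. So, with $g=h'(\id-h\delta_0)$,
\begin{equation}\label{E:hom}
\delta_0g+h\delta_0=\id\quad\text{on }E_k.
\end{equation}
For $\epsilon>0$, let $E_\bullet^\epsilon$ be the completion of $E_\bullet$ for the norm
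\[
\Bigl\|\sum a_{\alpha j}\xi^\alpha e_j\Bigr\|_\epsilon=\sum|a_{\alpha j}|\,\rho^\alpha\,(|\alpha|+w_j)!\,\epsilon^{-|\alpha|-w_j}.
\]
Since $\delta_0$, $g$ and $h$ preserve degrees, they are bounded independently of $\epsilon$. A term $x^\beta\partial^\gamma$ of $P_{jl}$ multiplies the norm of $\xi^\alpha e_j$ by zero or by
\[
\frac{\alpha!}{(\alpha-\beta)!}\,\frac{(\nu-|\beta|-\tau)!}{\nu!}\,\rho^{\gamma-\beta}\epsilon^{|\beta|+\tau}\ \leq\ \rho^{\gamma-\beta}\epsilon^{|\beta|+\tau}.
\]
Here we used $\alpha!/(\alpha-\beta)!\leq|\alpha|!/(|\alpha|-|\beta|)!\leq\nu!/(\nu-|\beta|)!$. The coefficients of the $P_{jl}$ are convergent series, so $\|\delta_1\|_\epsilon=O(\epsilon)$.

Hence for small $\epsilon$, $(E^\epsilon_\bullet,\delta)$ is a complex of Banach spaces, and by \eqref{E:hom} the operator $\Phi=\delta g+h\delta$ of $E_k^\epsilon$ satisfies $\|\Phi-\id\|_\epsilon<1$. It preserves the closed subspace of cycles and is therefore invertible on it. Since $\Phi$ sends cycles to boundaries, $H_k(E^\epsilon_\bullet)=0$. The same argument with the transpose of $\Phi$ shows that the complex of topological duals $(E_\bullet^\epsilon)'$ is exact in degree $k$.

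\subsubsection*{Step 3}
There is a constant $C$ such that, for all $\alpha$ and $j$,
\begin{equation}\label{E:fact}
\alpha!\leq(|\alpha|+w_j)!\leq C^{|\alpha|+1}\alpha!.
\end{equation}
Identify $\lambda\in(E^\epsilon_k)'$ with the family of series $f_j=\sum_\alpha\lambda(\xi^\alpha e_j)x^\alpha/\alpha!$. By \eqref{E:fact} these series converge, and every convergent family arises for small $\epsilon$. So the increasing union of the complexes $(E_\bullet^\epsilon)'$, as $\epsilon\to0$, is $\shh\!om_{\shd_Y}(\shl_\bullet,\sho_Y)_y$. This proves (1).

Let $U$ be a small open polydisc of radius $r$ centred at $y$. By Serre duality \cite{Se}, $H^i_c(U;\Omega_Y)$ vanishes for $i\neq N$, and $H^N_c(U;\Omega_Y)$ is the topological dual $\sho(U)'$, on which operators act by transposition. Hence, functorially in $U$,
\[
H^{N-k}_c(U;\Omega_Y\otimes^L_{\shd_Y}\shm)\simeq H_k(E_\bullet(U)),\qquad E_\bullet(U):=(\sho(U)')^{b_\bullet}.
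\]
The space $\sho(U)'$ consists of the series $\sum a_\alpha\xi^\alpha$ such that $\sum|a_\alpha|\,\alpha!\,r_1^{-|\alpha|}<\infty$ for some $r_1<r$. By \eqref{E:fact}, for $\epsilon$ small and then for a small polydisc $U_1$, we have
\[
E_\bullet(U_1)\subseteq E^\epsilon_\bullet\subseteq E_\bullet(U).
\]
The first two are subcomplexes of the third; for $E^\epsilon_\bullet$ this follows by continuity from the density of $E_\bullet$. Thus the transition map from $U_1$ to $U$ factors through $H_k(E^\epsilon_\bullet)=0$. This proves (2).
\end{proof}

\subsection{Main results and proofs}
Let again $p_Y:Y\to S$ be any smooth morphism of complex spaces, of relative dimension $n$, with $\dim S=\ell$.

\begin{theorem}\label{T:1}
The functor $\pDR:\rD^\rb_\coh(\DYS)\to\rD^\rb(\pOS)$ is $t$-exact with respect to $P$ and $p$, and with respect to $\Pi$ and $\pi$. Moreover, for $\shm\in\rD^\rb_\coh(\DYS)$ and $F=\pDR(\shm)$:
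\begin{enumerate}
\item $\shm\in\tD{P}{\leq0}_\coh$ if and only if $H^k_c(Z;F)=0$ for every submanifold $Z$ of a fibre of $p_Y$ and every $k>d_Z$;
\item $\shm\in\tD{P}{\geq0}_\coh$ if and only if $F^\vee$ satisfies the support condition;
\item $\shm\in\tD{\Pi}{\leq0}_\coh$ if and only if $F[\ell]$ satisfies the support condition;
\item $\shm\in\tD{\Pi}{\geq0}_\coh$ if and only if $i_Z^!F\in\rD^{\geq\ell-d_Z}$ for every submanifold $Z$ of $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:2}
For every perversity $\varphi$, the functor $\pDR$ is $t$-exact with respect to the $t$-structures $\varphi$ of Proposition \ref{P:phi} and Definition \ref{D:pi}, and it detects the former. It induces an exact and faithful functor between the hearts.
\end{theorem}

The de Rham complex of a relative holonomic module on a product of manifolds is constructible \cite{MFS1}. So, by Proposition \ref{P:cc}, Theorem \ref{T:1} contains \cite[Theorem 4.1]{FMF}.

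\begin{proof}[Proof of Theorem \ref{T:1}]
The $t$-structures $P$ and $\Pi$ are bounded, and the heart of $\Pi$ consists of the duals of coherent modules. For $t$-exactness we thus have to show, for a coherent module $\shn$, that $\pDR(\shn)$ lies in the heart of $p$ and that $\pSol(\shn)[\ell]$ lies in the heart of $q$. By Proposition \ref{P:exist}(3) we may work in a chart, apply $i_*$ and forget the action of $\pOS$. Set $N=\dim Y'$. By \eqref{E:abs} the two complexes become
\[
G=\Omega_{Y'}\otimes^L_{\shd_{Y'}}\shn'\qquad\text{and}\qquad H=\rh_{\shd_{Y'}}(\shn',\sho_{Y'})[N].
\]

i) Locally, $G$ is a bounded complex in degrees $\leq0$ whose terms are finite sums of copies of $\sho_{Y'}$. So $G\in\tD{p}{\leq0}$ by Lemma \ref{L:O}. In particular $H^j_c(U;G)=0$ for all open $U$ and $j>N$, that is, $G^\vee\in\rD^{\geq-N}$. For $k\geq1$, Proposition \ref{P:generic}(2) and \eqref{E:pro} show that $\shh^{-(N-k)}(G^\vee)$ vanishes outside $\Sigma_k$, which has dimension $\leq N-k$. Thus $G^\vee$ satisfies the support condition, and $G\in\tD{p}{\geq0}$ by Theorem \ref{T:cosupp}.

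ii) By Proposition \ref{P:generic}(1), $H$ satisfies the support condition, so $H\in\tD{q}{\leq0}$. By \eqref{E:loc}, $R\Gamma_ZH\simeq\rh_{\shd_{Y'}}(\shn',R\Gamma_Z\sho_{Y'})[N]$ lies in degrees $\geq-d_Z$, so $H\in\tD{q}{\geq0}$.

iii) Suppose that $\pDR(\shm)=0$. By ii), $\pSol(\shn)=0$ for each cohomology module $\shn$ of $\bD\shm$. The characteristic variety of the coherent $\shd_{Y'}$-module $\shn'$ equals the microsupport of its solution complex \cite[Theorem 11.3.3]{KS}, so it is empty. Hence $\shn=0$, and $\shm=0$. Therefore $\pDR$ detects $P$ and $\Pi$.

Statement (4) now follows from the definition of $\pi$, and (1) from Proposition \ref{P:fibre}. The conditions in (2) and (3) are sufficient, by Theorem \ref{T:cosupp} and Proposition \ref{P:exist}(4). Since $i_*$ commutes with Verdier duality, i) and ii) show that they hold on the hearts of $P$ and $\Pi$ respectively. They are therefore necessary, the support condition being stable under extensions and $[1]$.
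\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Theorem \ref{T:1}, $\pDR$ sends the classes $\sha_i$ and $\shb_i$ of the pair $(P,\Pi)$ into the classes $\sha_i$ and $\shb_i$ of the pair $(p,\pi)$. On the side of sheaves, $\sha_i\subseteq\tD{\varphi}{\leq0}$ by definition, and $\shb_i\subseteq\tD{\varphi}{\geq0}$ by Lemma \ref{L:orth}. Proposition \ref{P:phi} now gives $t$-exactness. The remaining assertions hold because $\pDR$ kills no nonzero object.
\end{proof}

\begin{corollary}\label{C:sol}
The functor $\pSol$ sends $\tD{\varphi^*}{\geq0}_\coh$ into $\tD{\varphi}{\leq0}$ and $\tD{\varphi^*}{\leq0}_\coh$ into $\tD{\varphi}{\geq0}$. If $Y=X\times S$ is a product of manifolds, each $\varphi$ induces $t$-structures on $\rD^\rb_\cc(\pOS)$ and on the category $\rD^\rb_\rhol(\DYS)$ of regular holonomic complexes. The contravariant Riemann-Hilbert functor $\RH$ is $t$-exact with respect to $\varphi$ and $\varphi^*$.
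\end{corollary}
\begin{proof}
The first assertion follows from $\pSol=\pDR\circ\bD$. The triangulated subcategory $\rD^\rb_\rhol(\DYS)$ is stable under $\bD$ and under the truncations of $P$. By the proof of Proposition \ref{P:phi} it is stable under those of every $\varphi$. By \cite[Theorem 2]{FMFS2}, $\pSol$ is an anti-equivalence from this category to $\rD^\rb_\cc(\pOS)$ with quasi-inverse $\RH$, and the rest follows.
\end{proof}

For $p$ and $\pi$, the statement on $\RH$ is already a consequence of \cite{FMF} and \cite{FMFS2}. The next consequences can be stated without mentioning our $t$-structures.

\begin{corollary}
Let $\shm,\shn\in\rD^\rb_\coh(\DYS)$, and let $\shr$ be $\C_Y$ or $\pOS$.
\begin{enumerate}
\item An isomorphism $\pDR(\shm)\simeq\pDR(\shn)$ in $\rD^\rb(\shr)$ induces isomorphisms $\pDR(\shh^k\shm)\simeq\pDR(\shh^k\shn)$ for all $k$.
\item If $\shm$ and $\shn$ are modules, then $\rh_\shr(\pDR(\shm),\pDR(\shn))\in\rD^{\geq0}$.
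\end{enumerate}
\end{corollary}
\begin{proof}
For (1) we have $\pDR(\shh^k\shm)\simeq{}^p\shh^k\,\pDR(\shm)$. In (2), both complexes lie in the heart of $p$ on every open subset.
\end{proof}

We end by showing that coherence is needed. In both examples $S$ is a point and $Y=\C$, with coordinate $x$.

\begin{example}\label{E:1}
Let $\shm$ be the skyscraper sheaf at $0$ with stalk $\sho_{Y,0}$. It is a $\shd_Y$-module and $\pDR(\shm)\simeq\C_{\{0\}}[1]$, whereas $\pDR(\shd_Y/\shd_Yx)\simeq\C_{\{0\}}$. Hence no $t$-structure on $\rD^\rb(\C_Y)$ makes $\pDR$ $t$-exact on all $\shd_Y$-modules.
\end{example}

\begin{example}\label{E:2}
For $p$, exactness already fails on an increasing union of regular holonomic modules. Let $(a_i)_{i\geq1}$ be a dense sequence of distinct points and $A_r=\{a_1,\dots,a_r\}$. Let $\shm_r$ be the module of polynomials of degree $\leq r$ in variables $t_1,\dots,t_r$ over $\sho_Y(*A_r)$, with $\partial_xt_i=(x-a_i)^{-1}$. Set $\shm=\bigcup_r\shm_r$, and let $H=\shh^{-1}\pDR(\shm)\neq0$ be its sheaf of horizontal sections.

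Denote by $L_r$ the local system defined by $\shm_r$ on $Y\smallsetminus A_r$. For a connected open set $U$, the group $H^2_c(U;H)$ is the inductive limit of the coinvariants of $\pi_1(U\smallsetminus A_r)$ in $L_r$, for a base point distinct from all the $a_i$. Let $u$ be a germ of $L_r$ at this point and choose $i>r$ with $a_i\in U$. The variation around $a_i$ of the germ $u\cdot(t_i-\log(x-a_i))$ of $L_i$ is a nonzero multiple of $u$. So the class of $u$ vanishes in the limit, and $H^2_c(U;H)=0$. Thus $H\in\tD{p}{\leq0}$, and the nonzero morphism $H[1]\to\pDR(\shm)$ shows that $\pDR(\shm)\notin\tD{p}{\geq0}$.
\end{example}

\end{document}
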